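\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\title[Positive weighted Ricci curvature with $N\leq 1$]{Existence and obstructions for positive\\ $N$-weighted Ricci curvature with $N\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted Ricci curvature; Four-manifold; Handle attachment; Bishop-Gromov inequality; Fundamental group}

\begin{document}

\begin{abstract}
For every $N\leq 1$, we construct a weighted metric of positive $N$-weighted Ricci curvature on each closed manifold that has a handle decomposition without $1$-handles.
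The construction works in dimension four, where it applies to the K3 surface and to all nonsingular hypersurfaces in $\mathbb{CP}^3$, including ones with no metric of non-negative scalar curvature.
For $1<N<n$, it applies to every closed $n$-manifold.
In the opposite direction, we prove an integrated Bishop-Gromov inequality with the sharp exponent $n$ under non-negative $1$-weighted Ricci curvature, with no hypothesis on the weight.
It implies that, for $N\leq 1$, finiteness of the fundamental group is not sufficient for existence in any dimension $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,f)$ denotes a connected complete Riemannian manifold of dimension $n\geq 2$ together with a function $f\in C^\infty(M)$.
Given an effective dimension $N\in(-\infty,+\infty]$, one attaches to it the \textit{$N$-weighted Ricci curvature} (\cite{BE})
\begin{equation*}
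\Ric_f^N:=\Ric+\Hess f-\frac{\d f\otimes \d f}{N-n}.
\end{equation*}
The last term is dropped if $N=+\infty$, and also if $N=n$, in which case $f$ is required to be constant.
Our interest lies in the range $N<n$, and in the two conditions
\begin{align}
\Ric_f^N&>0, \label{eq:pos}\\
\Ric_f^1&\geq 0. \label{eq:nonneg}
\end{align}
We ask which closed manifolds carry a pair $(g,f)$ with \eqref{eq:pos}, and what remains of volume comparison under \eqref{eq:nonneg} when nothing is assumed about $f$.

\subsection{Background on curvature conditions}

For $N_1\geq n$ and $N_2\leq N_3<n$, the definition gives
\begin{equation}\label{eq:mono}
\Ric_f^{N_1}\leq \Ric_f^\infty\leq \Ric_f^{N_2}\leq \Ric_f^{N_3}.
\end{equation}
Thus \eqref{eq:nonneg} follows from $\Ric^N_f\geq 0$ for any $N\in(-\infty,1]\cup[n,+\infty]$.

Lower bounds with $N\leq 1$ have been studied by Ohta \cite{O}, Kolesnikov-Milman \cite{KM}, Milman \cite{M} and Wylie \cite{W}.
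Their comparison geometry is due to Wylie-Yeroshkin \cite{WY}, Kuwae-Li \cite{KL} and Lu-Minguzzi-Ohta \cite{LMO}.
Fujitani-Sakurai \cite{FS} showed that several classical eigenvalue estimates and functional inequalities persist at $N=0$.
For example, their Choi-Wang type estimate holds on closed manifolds with $\Ric_f^0>0$ (see \cite[Theorem 3.1]{FS}).

This theory leaves two basic matters unsettled.
The first is how many manifolds it covers.
A closed manifold with \eqref{eq:pos} for some $N\leq 1$ has finite fundamental group (see \cite[Theorem 2.2]{WY} and the proof of \cite[Theorem 3.1]{FS}), but little is known in the converse direction.
The second is the role of the weight.
The doubling constants for metric balls depend on $\sup|f|$ (see e.g., \cite[Proposition 4.3]{FS}), so they give no restriction on a manifold unless $f$ is controlled.

\subsection{Main theorems}

We prove the following:
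\begin{enumerate}\setlength{\itemsep}{4pt}
\item Existence of $(g,f)$ with \eqref{eq:pos} for every $N\leq 1$ on closed manifolds without $1$-handles, dimension four included, and for $1<N<n$ on all closed manifolds (see Theorem \ref{thm:exist} and Corollary \ref{cor:four});
\item An integrated Bishop-Gromov inequality with sharp constant under \eqref{eq:nonneg}, for arbitrary $f$ (see Theorem \ref{thm:BG});
\item A bound, depending only on $n$, for the non-abelian finite simple groups occurring in the fundamental group under \eqref{eq:nonneg} (see Theorem \ref{thm:group}).
\end{enumerate}

We begin with existence.
Wei-Wylie \cite{WW} asked whether positive or non-negative Bakry-\'Emery curvature $\Ric_f^\infty$ forces the existence of an unweighted metric with Ricci curvature of the same sign.
The question makes sense for every $N$.
Reiser-Tripaldi \cite{RT} proved surgery theorems for $\Ric_f^\infty>0$, and constructed such metrics on all closed simply connected spin $5$-manifolds.
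W.-Q. Li \cite{Li} constructed them on all homotopy spheres of dimension at least seven, which answers the question negatively in certain high dimensions.
These constructions do not reach four-manifolds with $2$-handles attached along arbitrary knots.
In dimension four, the closed simply connected manifolds known to have positive Ricci curvature are connected sums of copies of $S^2\times S^2$ and $\pm\mathbb{CP}^2$ (see \cite{R}).
We show that, for $N<n$, a $2$-handle can be attached along any knot with any framing.
As far as we know, this gives the first closed four-manifolds that satisfy \eqref{eq:pos} with $N\leq 1$ but admit no metric of non-negative Ricci curvature.

We turn to volume comparison.
Wei-Wylie \cite{WW} obtained Bishop-Gromov inequalities under $\Ric^\infty_f\geq 0$ with constants depending on $f$ or $\nabla f$.
Wylie-Yeroshkin \cite{WY} obtained one under \eqref{eq:nonneg} in which the distance is replaced by a reparametrized length.
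That length depends on $f$, and need not satisfy the triangle inequality.
We return to metric balls by averaging over the center.
The idea that a two-point quantity can be controlled by the topological dimension alone appears in Bamler's variance bound for super Ricci flows \cite{Ba}.
A one-dimensional prototype of our inequality is the theorem of Alon-Yuster \cite{AY}.

As for fundamental groups, Kapovitch-Wilking \cite{KW} proved that a closed $n$-manifold with $\Ric\geq 0$ has a nilpotent subgroup in $\pi_1$ whose index is bounded in terms of $n$.
Jaramillo \cite{J} studied fundamental groups under lower bounds on $\Ric_f^\infty$ with bounded $f$.
Our conclusion is weaker than that of \cite{KW}, but it needs only \eqref{eq:nonneg} and is uniform in $f$.
Together with Theorem \ref{thm:exist}, it shows that topological obstructions to \eqref{eq:pos} disappear exactly when $N$ crosses $1$.

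The existence proof uses that \eqref{eq:pos} is a linear inequality for $\e^{f/(n-N)}$, so that local solutions can be patched by a smoothed maximum.
This device and the handle-by-handle scheme are modelled on the construction of plurisubharmonic functions (see \cite{CE}) and of mean convex domains (see \cite{LM}).
The proof of the volume inequality cuts each geodesic into pieces of equal reparametrized length, and applies the comparison of \cite{WY} from both ends.

\subsection{Organization}
Section \ref{sec:exist} contains the handle attachment (Proposition \ref{prop:handle}) and the existence theorem (Theorem \ref{thm:exist}).
Section \ref{sec:BG} contains a contraction estimate for pairs of points (Proposition \ref{prop:pair}) and the Bishop-Gromov inequality (Theorem \ref{thm:BG}).
Section \ref{sec:group} treats free actions of finite groups (Proposition \ref{prop:rep}) and the resulting obstruction (Theorem \ref{thm:group}).

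\section{Existence of positive weighted Ricci curvature}\label{sec:exist}

In this section we prove our principal result.

\begin{thm}\label{thm:exist}
Let $M$ be a closed manifold of dimension $n\geq 2$, and let $N\in(-\infty,n)$.
Assume one of the following:
\begin{enumerate}
\item $M$ has a handle decomposition without $1$-handles;
\item $N>1$.
\end{enumerate}
Then there exist a Riemannian metric $g$ and a function $f\in C^\infty(M)$ with $\Ric_f^N>0$.
\end{thm}

Handle decompositions without $1$-handles exist on nonsingular hypersurfaces in $\mathbb{CP}^3$ (\cite{H}), on the elliptic surfaces $E(k)$ (\cite[Corollary 8.3.17]{GS}), and on the Dolgachev surface $E(1)_{2,3}$ (\cite{Y}).
The last is an exotic $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$.
The absence of $1$-handles is also preserved by connected sums.
Hence we have:

\begin{cor}\label{cor:four}
For every $N\in(-\infty,1]$, the following four-manifolds admit $(g,f)$ with $\Ric_f^N>0$:
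the nonsingular hypersurfaces in $\mathbb{CP}^3$, the elliptic surfaces $E(k)$ with $k\geq 1$, the Dolgachev surface $E(1)_{2,3}$, and all connected sums of these, with any orientations.
\end{cor}

\begin{rem}
The quartic, which is the K3 surface, is spin with $\widehat A=2$, so it has no metric of positive scalar curvature.
The sextic is spin with $\widehat A=8$, and it has no metric of non-negative scalar curvature.
Indeed, for such a metric harmonic spinors would be parallel, and the half-spinor bundles have rank two.
Nevertheless, both manifolds satisfy the curvature hypothesis of \cite[Theorem 3.1]{FS} for a suitable $(g,f)$.
\end{rem}

\subsection{Patching of potentials}

We fix $q:=n-N>0$, and set
\begin{equation*}
L\Phi:=\Phi\Ric+q\Hess\Phi.
\end{equation*}
If $\Phi>0$ and $f=q\log\Phi$, then $L\Phi=\Phi\Ric^N_f$.
The operator $L$ is unchanged when the metric is multiplied by a constant.

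A \textit{potential} on a compact set $Y$ is a smooth positive function $\Phi$, defined near $Y$, such that $L\Phi>0$ on $Y$.
A compact $n$-manifold $W$, possibly disconnected, is called \textit{admissible} if it has a metric for which $W$ carries a potential and $\partial W$ is strictly convex.
Strict convexity means $\II_{\partial W}>0$ for the outer normal $\nu$, and is vacuous if $\partial W=\emptyset$.

\begin{lem}\label{lem:patch}
Let $Y_0\subset Y$ be compact sets, and assume that $Y_0$ carries a potential.
Let $\Theta$ be a smooth function near $Y$ such that $Y\cap\{\Theta\leq 0\}\subset Y_0$, and $L\Theta>0$ on $Y\cap\{\Theta\geq 0\}$.
Then $Y$ carries a potential.
\end{lem}

\begin{proof}
Let $\Phi>0$ satisfy $L\Phi>0$ on an open set $U\supset Y_0$.
Choose $s>0$ with $Y\cap\{\Theta\leq 2s\}\subset U$, and then $A>0$ with $As>2\Phi$ on this compact set.
Let $\chi$ be a smooth convex function with $\chi(t)=1$ for $t\leq 1/2$ and $\chi(t)=t$ for $t\geq 2$.
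Put $t:=A\Theta/\Phi$.
The functions $\Phi\chi(t)$ on $\{\Theta<2s\}$ and $A\Theta$ on $\{\Theta>s\}$ agree on the overlap near $Y$, so they define a smooth positive function.
Differentiating twice gives
\begin{equation*}
L(\Phi\chi(t))=(\chi-t\chi')\,L\Phi+A\chi'\,L\Theta+q\,\Phi\chi''\,\d t\otimes\d t.
\end{equation*}
The coefficients $\chi-t\chi'$ and $\chi'$ are non-negative and do not vanish simultaneously.
Moreover, $\chi'\neq 0$ only where $\Theta>0$.
Hence the right-hand side is positive.
\end{proof}

\begin{lem}\label{lem:convex}
Let $\psi$ be a smooth function near a compact set $Y$, and let $t_0\in\mathbb R$.
Assume that $Y\cap\{\psi\leq t_0\}$ carries a potential, and that $\Hess\psi$ is positive definite on $\ker\d\psi$ at each point of $Y\cap\{\psi\geq t_0\}$.
Then $Y$ carries a potential.
\end{lem}

\begin{proof}
By compactness, there is $c>0$ such that $\Hess\psi+A\,\d\psi\otimes\d\psi\geq c\,g$ on $Y\cap\{\psi\geq t_0\}$ for all large $A$.
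On this set, $\Theta:=\e^{A(\psi-t_0)}-1$ satisfies
\begin{equation*}
L\Theta\geq \e^{A(\psi-t_0)}\left(qAc-\max_Y|\Ric|\right)g.
\end{equation*}
This is positive for large $A$, and Lemma \ref{lem:patch} applies.
\end{proof}

As a consequence, the metric near a convex boundary can be prescribed freely.

\begin{lem}\label{lem:collar}
Let $W$ be admissible, and let $g_1$ be a metric near $\partial W$ for which $\partial W$ is strictly convex.
Then there is a metric on $W$ which equals $g_1$ near $\partial W$, and for which $W$ carries a potential.
\end{lem}

\begin{proof}
Let $g_0$ and $\Phi_0$ be a metric and a potential as in the definition of admissibility.
By the uniqueness of collars, after pulling them back by a diffeomorphism of $W$, we may assume that $g_0$ and $g_1$ have a common normal collar $\partial W\times[-3\delta,0]$.
For small $\delta$, we then have
\begin{equation*}
g_i=\d t^2+h^i_t,\qquad \partial_th^i_t>0\qquad(i=0,1).
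\end{equation*}
Choose $\eps>0$ with $\eps^2h^0_t<h^1_t$ on the collar.
Let $\zeta(t)$ be a smooth non-decreasing function which vanishes near $(-\infty,-2\delta]$ and equals $1$ on $[-\delta,0]$.
Set $g:=(1-\zeta)\eps^2g_0+\zeta g_1$ on the collar, and $g:=\eps^2g_0$ elsewhere.
On the collar, $g$ has the form $a(t)^2\d t^2+h_t$ with
\begin{equation*}
\partial_th_t=(1-\zeta)\eps^2\partial_th^0_t+\zeta\,\partial_th^1_t+\zeta'(h^1_t-\eps^2h^0_t)>0.
\end{equation*}
Thus $\Hess t$ is positive definite on $\ker\d t$.

Extend $t$ to a smooth function $\psi$ on $W$ with $\psi<-2\delta$ outside the collar.
By scale invariance, $\Phi_0$ is a potential on $\{\psi\leq-2\delta\}$.
The assertion follows from Lemma \ref{lem:convex}.
\end{proof}

\subsection{Handle attachment}

Let $1\leq k\leq n$.
By a \textit{$k$-core} we mean a closed $k$-disk $C$ with a metric $g_C$ and smooth functions $b>0$ and $F$, subject to two conditions.
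First, $0$ is a regular value of $F$, and $\{F\geq 0\}$ is a smaller concentric disk.
Second,
\begin{equation}\label{eq:core}
F\left(\Ric_C-(n-k)\frac{\Hess_Cb}{b}\right)+q\Hess_CF>0\quad\text{on }\{F\geq 0\}.
\end{equation}

\begin{lem}\label{lem:core}
A $k$-core exists if $2\leq k\leq n$.
A $1$-core exists if $N>1$.
\end{lem}

\begin{proof}
Let $k\geq 2$, and fix $\eps\in(0,1/q)$.
Choose a smooth function $w$ on $\mathbb R$ with
\begin{equation*}
w''>0,\qquad w(z)=(z-1)^2\ \text{ for }z\geq 1,\qquad \int_{-1}^1w''\,\d z<\frac{\eps^2}{2}.
\end{equation*}
Then $w(-1)<\eps^2$.
We equip
\begin{equation*}
C:=\left\{(y,z)\in\mathbb R^k\times\mathbb R\ \middle|\ |y|^2+w(z)=\eps^2,\ z\geq-1\right\}
\end{equation*}
with the induced metric, and set $b:=1$ and $F:=z$.
Since $C$ lies in a level set of a strictly convex function, its second fundamental form $\II$ is positive, and so is $\Ric_C$.
We also have $\Hess_Cz=-\nu_z\,\II$, where $\nu_z$ is the last component of the outer unit normal.

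On $\{0\leq z<1\}$ we have $\nu_z<0$, which gives \eqref{eq:core}.
The part $\{z\geq 1\}$ is a round hemisphere of radius $\eps$.
There the left-hand side of \eqref{eq:core} is at least $((k-1)\eps^{-2}-q\eps^{-1})g_C>0$.

Now let $k=1$ and $N>1$, so that $q<n-1$.
Choose $\alpha\in(0,1)$ with $(n-1)\alpha^2>q$.
Then choose $\ell$ and $\sigma$ with $\pi/2<\ell<\min\{\pi,\pi/(2\alpha)\}$ and $0<\sigma<-\cos\ell$.
On $C:=[-\ell,\ell]$, set $b:=\cos(\alpha r)$ and $F:=\cos r+\sigma$.
The left-hand side of \eqref{eq:core} equals $\{((n-1)\alpha^2-q)F+q\sigma\}\,\d r^2$, which is positive on $\{F\geq 0\}$.
\end{proof}

The next proposition places no condition on the attaching map.

\begin{prop}\label{prop:handle}
Assume that a $k$-core exists.
If $W'$ is obtained from an admissible manifold $W$ by attaching a $k$-handle, then $W'$ is admissible.
\end{prop}

\begin{proof}
Let $(C,g_C,b,F)$ be a $k$-core, and set $m:=n-k$.

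\smallskip
\textit{Step 1: the model.}
On $C\times\mathbb R^m$, with coordinate $x$ on $\mathbb R^m$, we consider
\begin{equation*}
\hat g_\lambda:=\e^{2\lambda|x|^2}\left(g_C+b^2|\d x|^2\right),\qquad \Psi:=F+A|x|^2.
\end{equation*}
For $\lambda=0$ this is a warped product, and along $C\times\{0\}$ the tensor $L\Psi$ is block diagonal.
Its $TC$-block is the left-hand side of \eqref{eq:core}.
Its $\mathbb R^m$-block is $2qA|\d x|^2$ plus a term independent of $A$.
We fix $A>0$ so large that $L\Psi>0$ on $\{F\geq 0\}\times\{0\}$.

By continuity and compactness, we can now choose small $\delta_0,\lambda,\rho>0$ with $A\rho^2\leq\delta_0$ such that the following hold on $H:=C\times\{|x|\leq\rho\}$, with respect to $\hat g_\lambda$:
\begin{enumerate}
\item[(a)] $L(\Psi+s)>0$ on $\{\Psi\geq-\delta_0\}$ for every $s\in[0,\delta_0]$;
\item[(b)] $F<-2\delta_0$ on $\partial C$, and $\d F\neq 0$ on $\{|F|\leq 2\delta_0\}$.
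\end{enumerate}
At a point where $-\delta_0\leq\Psi\leq 0$, we may take $s$ in (a) to be the value of $-\Psi$ at that point.
This gives
\begin{equation}\label{eq:Psi}
\Hess\Psi>0\quad\text{on }\{-\delta_0\leq\Psi\leq 0\}.
\end{equation}
The side $C\times\{|x|=\rho\}$ of $H$ has $\II\geq 0$ for $\hat g_0$.
Since $\lambda|x|^2$ has positive normal derivative there, the side is strictly convex for $\hat g_\lambda$.
If $k=n$, then $H=C$ and there is no side.

\smallskip
\textit{Step 2: a metric with convex boundary.}
We identify $H$ with a closed tubular neighborhood of the cocore of the handle in $W'$, so that $H\cap\partial W'$ is the side of $H$.
By (b), we can extend $\Psi$ smoothly to $W'$ with $\Psi<-\delta_0$ outside $H$.
Again by (b), the level sets of $\Psi$ near $0$ are transversal to $\partial W'$, and $\{\Psi\geq 0\}$ is also a tubular neighborhood of the cocore.
Consequently,
\begin{equation*}
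Y:=\{\Psi\leq 0\}
\end{equation*}
becomes diffeomorphic to $W$ once its corner is rounded.

Extend $\hat g_\lambda$ to a metric on $W'$.
Multiply it by $\e^{2u}$, where $u$ vanishes on $\partial W'\cup\{\Psi\geq-\delta_0\}$, and $u_\nu$ is non-negative on $\partial W'$ and large on $\partial W'\setminus H$.
This adds $u_\nu$ to each principal curvature.
We obtain a metric $g_1$ on $W'$ with strictly convex boundary, which equals $\hat g_\lambda$ on $\{\Psi\geq-\delta_0\}$.

\smallskip
\textit{Step 3: a convex copy of $W$.}
Let $\psi_1$ be a smooth function on $W'$ which is negative in the interior and equals $r^2-r$ near $\partial W'$, where $r$ is the $g_1$-distance from $\partial W'$.
If $\partial W'=\emptyset$, we set $\psi_1:=-1$.
Choose $\delta\in(0,\delta_0/3)$ so small that $\Hess\psi_1>0$ on $\{\psi_1\geq-3\delta\}$.
We also require that $\d\psi_1\neq0$ on this set, and that $\d\psi_1$ and $\d\Psi$ be linearly independent where both $\psi_1$ and $\Psi$ lie in $[-3\delta,0]$.

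Let $\beta$ be a smooth even convex function with $\beta(t)=|t|$ for $|t|\geq\delta$, and define
\begin{equation*}
\psi:=\frac{\psi_1+\Psi+\beta(\psi_1-\Psi)}{2}.
\end{equation*}
Then $0\leq\psi-\max\{\psi_1,\Psi\}\leq\delta/2$, and
\begin{equation*}
\d\psi=a_1\d\psi_1+a_2\d\Psi,\qquad \Hess\psi\geq a_1\Hess\psi_1+a_2\Hess\Psi,
\end{equation*}
where $a_1,a_2\geq 0$ and $a_1+a_2=1$.
On $\{\psi\geq-\delta\}$, the coefficient $a_1$ vanishes unless $\psi_1\geq-3\delta$, and $a_2$ vanishes unless $\Psi\geq-3\delta$.
In view of \eqref{eq:Psi}, we find
\begin{equation}\label{eq:psi}
\d\psi\neq 0,\qquad\Hess\psi>0\qquad\text{on }Y\cap\{\psi\geq-\delta\}.
\end{equation}
The set $W_0:=\{\psi\leq-\delta\}$ is obtained from $Y$ by pushing the boundary slightly inward and rounding the corner.
Hence it is diffeomorphic to $W$.
By \eqref{eq:psi}, its boundary is strictly convex for $g_1$.

\smallskip
\textit{Step 4: the potential.}
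By Lemma \ref{lem:collar}, we can change $g_1$ on a compact subset of the interior of $W_0$ so that $W_0$ carries a potential.
Denote the new metric on $W'$ by $g$.
It agrees with $g_1$ on $\{\psi\geq-\delta\}$, and this set contains both $\partial W'$ and $\{\Psi\geq-\delta\}$.

By \eqref{eq:psi} and Lemma \ref{lem:convex}, the set $Y$ carries a potential.
Finally, let $\Theta:=\Psi+\delta$.
Then $\{\Theta\leq 0\}\subset Y$, and $L\Theta>0$ on $\{\Theta\geq 0\}$ by (a).
Lemma \ref{lem:patch} provides a potential on $W'$.
As $\partial W'$ is strictly convex for $g$, the manifold $W'$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
A disjoint union of $n$-disks is admissible: take spherical caps smaller than a hemisphere, and $\Phi=1$.
Choose a handle decomposition of $M$, without $1$-handles in case (1).
By Lemma \ref{lem:core}, a $k$-core exists for every index $k\geq 1$ that occurs.
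Starting from the $0$-handles and applying Proposition \ref{prop:handle} repeatedly, we see that $M$ is admissible.
If $\Phi$ is a potential on $M$, then $f:=q\log\Phi$ satisfies $\Ric_f^N>0$.
\end{proof}

\begin{rem}
A closed simply connected manifold of dimension at least five has a decomposition without $1$-handles (see \cite[Theorem 8.1]{Mi}), so Theorem \ref{thm:exist} applies to it.
Whether every closed simply connected smooth four-manifold has such a decomposition is \cite[Problem 4.18]{Ki}.
We do not know how to treat all such four-manifolds without answering that problem.
\end{rem}

\begin{rem}
The pair $(g,f)$ depends on $N$, and the proof does not extend to $N=+\infty$.
Lemma \ref{lem:patch} relies on local solutions $\Theta$ that vanish on a hypersurface, which is possible only because $q$ is finite.
We do not know whether the K3 surface admits $\Ric_f^\infty>0$.
\end{rem}

\section{Bishop-Gromov inequality}\label{sec:BG}

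In this section we work with the measure
\begin{equation*}
\mu_f:=\e^{-\frac{n+1}{n-1}f}v_g
\end{equation*}
introduced in \cite{WY}, and write $\omega:=\mu_f\otimes\mu_f$.
The distance $d$ and the balls $B_r(x)$ are those of $g$.
Integrals are allowed to be infinite.
Our second result reads as follows:

\begin{thm}\label{thm:BG}
Let $(M,g,f)$ be an $n$-dimensional complete weighted manifold with $\Ric_f^1\geq 0$.
Then for every integer $J\geq 1$ and every convex function $\chi:[0,+\infty)\to[0,+\infty)$,
\begin{equation}\label{eq:BG}
\int_{M\times M}\chi\left(\frac{d(x,y)}{J}\right)\d\omega\leq J^n\int_{M\times M}\chi(d(x,y))\ \d\omega.
\end{equation}
Moreover, $V(r):=\int_M\mu_f(B_r(x))\,\d\mu_f(x)$ satisfies, for all $r>0$,
\begin{equation}\label{eq:doubling}
V(Jr)\leq J^{n+1}V(r),\qquad V(Jr)\leq 2J^nV(2r).
\end{equation}
\end{thm}

\begin{rem}
The constant in \eqref{eq:BG} is sharp.
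Equality holds on a flat torus with constant $f$ when $\chi$ is supported sufficiently close to $0$.
Averaging over the center cannot be avoided: on $\mathbb R^n$ with a non-constant linear $f$, we have $\Ric_f^\infty=0$, while $\mu_f(B_r(x))$ grows exponentially in $r$.
\end{rem}

\subsection{Contraction of pairs}

Put $\varphi:=f/(n-1)$.
Let $x\neq y$ be points with $y\notin\mathrm{Cut}(x)$; this excludes only an $\omega$-null set of pairs.
Along the unit speed minimal geodesic $\gamma$ from $x$ to $y$, we use the parameter
\begin{equation*}
s(r):=\int_0^r\e^{-2\varphi(\gamma(t))}\ \d t.
\end{equation*}
For $\tau\in[0,1]$, let $\gamma_\tau(x,y)$ be the point of $\gamma$ at which $s=\tau\,s(d(x,y))$.
Observe that $\gamma_\tau(x,y)=\gamma_{1-\tau}(y,x)$.

The following is a form of the volume comparison of Wylie-Yeroshkin.
We include its short proof.

\begin{lem}[\cite{WY}]\label{lem:WY}
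Assume $\Ric_f^1\geq 0$.
For $x\in M$, $\tau\in(0,1]$ and every Borel function $u\geq 0$ on $M$,
\begin{equation*}
\int_Mu(\gamma_\tau(x,y))\ \d\mu_f(y)\leq\tau^{-n}\int_Mu\ \d\mu_f.
\end{equation*}
\end{lem}

\begin{proof}
In polar coordinates around $x$, write $v_g=a^{n-1}\,\d r\,\d\xi$.
Before the cut point, we have $(n-1)a''\leq-\Ric(\gamma',\gamma')\,a$, where the prime denotes $\d/\d r$.
With $\bar a:=\e^{-\varphi}a$, the measure becomes $\mu_f=\bar a^{\,n-1}\,\d s\,\d\xi$.
Since $\d\bar a/\d s=\e^\varphi(a'-\varphi'a)$, we obtain
\begin{equation*}
\left(\frac{\d\bar a}{\d s}\right)'=\e^\varphi\left(a''-\varphi''a-(\varphi')^2a\right)\leq-\frac{\e^\varphi a}{n-1}\Ric_f^1(\gamma',\gamma')\leq 0.
\end{equation*}
Thus $\bar a$ is concave in $s$ and vanishes at $s=0$, so $\bar a(s)\leq\tau^{-1}\bar a(\tau s)$.
The map $y\mapsto\gamma_\tau(x,y)$ is $(s,\xi)\mapsto(\tau s,\xi)$.
The claim follows by changing variables along each ray.
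\end{proof}

Because the measure is the same for all base points, the two endpoints can be moved one after the other.

\begin{prop}\label{prop:pair}
Assume $\Ric_f^1\geq 0$.
For $0\leq\sigma<\tau\leq 1$ and every Borel function $u\geq 0$ on $M\times M$,
\begin{equation*}
\int_{M\times M}u(\gamma_\sigma(x,y),\gamma_\tau(x,y))\ \d\omega\leq(\tau-\sigma)^{-n}\int_{M\times M}u\ \d\omega.
\end{equation*}
\end{prop}

\begin{proof}
If $y'=\gamma_\tau(x,y)$, then $\gamma_\sigma(x,y)=\gamma_{1-\sigma/\tau}(y',x)$.
We apply Lemma \ref{lem:WY} first in the variable $y$ with base point $x$, and then in the variable $x$ with base point $y'$.
By Tonelli's theorem, the left-hand side is at most
\begin{equation*}
\tau^{-n}\int_{M\times M}u(\gamma_{1-\sigma/\tau}(y',x),y')\ \d\omega(x,y')\leq\tau^{-n}\left(1-\frac\sigma\tau\right)^{-n}\int_{M\times M}u\ \d\omega.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}

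\begin{proof}[Proof of Theorem \ref{thm:BG}]
For $j=1,\dots,J$, define
\begin{equation*}
T_j(x,y):=\left(\gamma_{(j-1)/J}(x,y),\gamma_{j/J}(x,y)\right).
\end{equation*}
These pairs cut a minimal geodesic into $J$ consecutive pieces.
Together with Proposition \ref{prop:pair}, this gives
\begin{equation}\label{eq:T}
\sum_{j=1}^Jd\circ T_j=d,\qquad\int_{M\times M}u\circ T_j\ \d\omega\leq J^n\int_{M\times M}u\ \d\omega
\end{equation}
for every Borel function $u\geq 0$.
By convexity, $\chi(d/J)\leq J^{-1}\sum_j\chi(d\circ T_j)$.
Integrating, we arrive at \eqref{eq:BG}.

If $d<Jr$, then $d\circ T_j<r$ for some $j$.
Hence the first inequality in \eqref{eq:doubling} follows from \eqref{eq:T}, with $u$ the indicator function of $\{d<r\}$.
The second follows from \eqref{eq:BG} with $\chi(t):=\max\{2r-t,0\}$.
\end{proof}

\begin{rem}
Let $M$ be closed, and let $\chi$ be as in Theorem \ref{thm:BG} with compact support.
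Applying \eqref{eq:BG} to $\chi(J\,\cdot)$ and letting $J\to+\infty$, we obtain the sharp Bishop type inequality
\begin{equation*}
\int_{M\times M}\chi(d)\ \d\omega\leq\int_{\mathbb R^n}\chi(|z|)\ \d z\int_M\e^{-\frac{2(n+1)}{n-1}f}\ \d v_g.
\end{equation*}
\end{rem}

\section{Fundamental group}\label{sec:group}

Our last theorem shows that, for $N\leq 1$, condition (1) of Theorem \ref{thm:exist} cannot be relaxed to the finiteness of the fundamental group.

\begin{thm}\label{thm:group}
For each $n\geq 2$ there is a constant $C(n)$ with the following property.
Let $(M,g,f)$ be an $n$-dimensional closed weighted manifold with $\Ric_f^1\geq 0$.
If a non-abelian finite simple group $G$ is a quotient of a finite index subgroup of $\pi_1(M)$, then $|G|\leq C(n)$.
\end{thm}

For $n\geq 4$, every finite group is the fundamental group of a closed $n$-manifold.
Taking a large alternating group and using \eqref{eq:mono}, we obtain:

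\begin{cor}
For each $n\geq 4$, there is a closed $n$-manifold with finite fundamental group which admits no $(g,f)$ with $\Ric_f^N\geq 0$ for any $N\in(-\infty,1]\cup[n,+\infty]$.
\end{cor}

\begin{rem}
By Theorem \ref{thm:exist}, this manifold does admit $\Ric_f^N>0$ for every $N\in(1,n)$.
\end{rem}

\subsection{Free actions of finite groups}

For a nontrivial finite group $G$, let $k(G)$ be the least dimension of a nontrivial complex representation.
We need the following consequence of a theorem of Gowers \cite{G}, due to Nikolov-Pyber (see \cite[Corollary 1]{NP}):

\begin{thm}[\cite{G}, \cite{NP}]\label{thm:Gowers}
If $S\subset G$ satisfies $|S|>k(G)^{-1/3}|G|$, then every element of $G$ is a product of three elements of $S$.
\end{thm}

\begin{prop}\label{prop:rep}
Let $(M,g,f)$ be an $n$-dimensional closed weighted manifold with $\Ric_f^1\geq 0$.
Let a nontrivial finite group $G$ act freely on $M$, preserving $g$ and $f$.
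Then
\begin{equation*}
k(G)^{1/3}\leq 2\cdot 3^{n+2}J^{n+1},\qquad\text{where }J:=2\cdot 4^{n+2}.
\end{equation*}
\end{prop}

\begin{proof}
The function $D(x):=\max_{\eta\in G}d(x,\eta x)$ is $2$-Lipschitz and has a positive minimum.
For $r>0$, we set
\begin{equation*}
U_r:=\{(x,y)\in M\times M\mid D(x)+2d(x,y)\leq r\},\qquad h(r):=\omega(U_r).
\end{equation*}
The function $h$ is non-decreasing and right-continuous.
It vanishes near $0$, and is a positive constant for large $r$.
Hence $h(r)/r^{n+2}$ attains a positive maximum.
We fix a maximum point $r$, so that
\begin{equation}\label{eq:max}
h(tr)\leq t^{n+2}h(r)\quad\text{for all }t>0.
\end{equation}

Suppose that $(x,y)\in U_r$, and that $x',y'$ lie in this order on a minimal geodesic from $x$ to $y$.
Then
\begin{equation*}
D(x')+2d(x',y')\leq D(x)+2d(x,x')+2d(x',y')\leq r.
\end{equation*}
So each map $T_j$ in \eqref{eq:T} sends $U_r$ into itself.
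Since $d\leq r/2$ on $U_r$, almost every pair in $U_r$ is sent by some $T_j$ into
\begin{equation*}
E:=U_r\cap\{d\leq r/(2J)\}.
\end{equation*}
It follows from \eqref{eq:T} that
\begin{equation}\label{eq:E}
h(r)\leq J^{n+1}\omega(E).
\end{equation}

We divide $E$ into $E_1:=E\cap\{D(x)\leq 3r/J\}$ and $E_2:=E\setminus E_1$.
Since $E_1\subset U_{4r/J}$, the inequality \eqref{eq:max} and the choice of $J$ give
\begin{equation}\label{eq:E1}
\omega(E_1)\leq\left(\frac4J\right)^{n+2}h(r)=\frac{h(r)}{2J^{n+1}}.
\end{equation}

To estimate $E_2$, let $S_x:=\{\eta\in G\mid d(x,\eta x)\leq r/J\}$.
A product of three elements of $S_x$ moves $x$ by at most $3r/J$.
By Theorem \ref{thm:Gowers}, we therefore have
\begin{equation*}
|S_x|\leq k(G)^{-1/3}|G|\quad\text{whenever }D(x)>3r/J.
\end{equation*}
For $\eta\in G$, consider $E_2^\eta:=\{(x,\eta y)\mid(x,y)\in E_2\}$.
This set has the same measure as $E_2$.
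It is contained in $U_{3r}$, because for $(x,y)\in U_r$,
\begin{equation*}
D(x)+2d(x,\eta y)\leq 3D(x)+2d(x,y)\leq 3r.
\end{equation*}
If $(x,y)$ belongs to both $E_2^\eta$ and $E_2^{\eta'}$, then $\eta x$ and $\eta'x$ are within $r/(2J)$ of $y$, and so $\eta^{-1}\eta'\in S_x$.
Thus no pair belongs to more than $k(G)^{-1/3}|G|$ of the $|G|$ sets $E_2^\eta$.
Using \eqref{eq:max} once more, we get
\begin{equation}\label{eq:E2}
\omega(E_2)\leq k(G)^{-1/3}h(3r)\leq 3^{n+2}k(G)^{-1/3}h(r).
\end{equation}

Substituting \eqref{eq:E1} and \eqref{eq:E2} into \eqref{eq:E}, and dividing by $h(r)>0$, we obtain
\begin{equation*}
1\leq\frac12+3^{n+2}J^{n+1}k(G)^{-1/3}.
\end{equation*}
This is the claimed bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Write $G=\Gamma_1/\Gamma_2$, where $\Gamma_1$ has finite index in $\pi_1(M)$.
The covering of $M$ corresponding to $\Gamma_2$ is closed, and the lifts of $g$ and $f$ satisfy \eqref{eq:nonneg}.
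The group $G$ acts freely on this covering and preserves the lifts.
By Proposition \ref{prop:rep}, it has a nontrivial complex representation whose dimension is bounded in terms of $n$.
This representation is faithful because $G$ is simple.

By Jordan's theorem, a finite subgroup of $\mathrm{GL}_k(\mathbb C)$ has an abelian normal subgroup whose index is bounded in terms of $k$.
As $G$ is simple and non-abelian, that subgroup is trivial.
Hence $|G|$ is bounded in terms of $n$.
\end{proof}

\end{document}
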